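# Temperature-Independent Damping and Linear Spin Drag near a Band Crossing on a Cu–O Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the golden-rule relaxation rates of a Cu–O plane whose Fermi level lies at a small distance $\delta$ from a band crossing with a perfectly nested Fermi surface. The quasi-particle rate of the three-band model has been predicted to be linear in $T$ above a scale $T^*\propto\delta^2$. We prove that it is instead of order $T^2\ln(2+|\delta|/T)/(T^2+\delta^2)$. At $\delta=0$ it tends to a non-zero constant as $T\to0$, although the density of states is finite. The linear law holds for the spin current, and we obtain its coefficient and crossover function exactly. With $m\ge2$ orbitals per copper site, the crossover scale can be lowered to $T^*\propto\delta^{2m}$ for either sign of the oxygen–oxygen hopping. The resistivity is at most quadratic in $T$.

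---

The geometry of the Fermi surface (FS) has often been invoked to explain the anomalous normal state of the cuprates. A generic two-dimensional FS gives a relaxation rate $T^2\ln(1/T)$ [1]. Inflection points lower the exponent to a value between one and two [2], while nesting [3] and van Hove singularities [4] are associated with a linear rate. Exponents below one arise at higher-order saddle points, where the density of states diverges as a power [5]. The resistivity need not follow the single-particle rate [6].

Golosov, Ruckenstein and Horbach [7] found that perfect nesting appears in the mean field theory of the three-band model when the O–O hopping $t_{pp}$ is positive. At a filling $n_0=n_{cr}$ two bands cross at the Fermi level, and the FS consists of straight lines. They estimated the off-shell self-energy due to two opposite segments and replaced frequency by temperature. This led to a quasi-particle rate linear in $T$ above $T^*\propto(n_0-n_{cr})^2$.

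Here we evaluate the on-shell collision integral for the actual band structure, including the conic points and the orbital form factors. At $n_{cr}$ the quasi-particles, the spin current and the charge current relax at rates proportional to $T^0$, $T$ and $T^2$, respectively. The first rate comes from collisions within a single segment, which the estimate of Ref. [7] misses. We also widen the doping range of the linear law and remove the requirement $t_{pp}>0$, which conflicts with band calculations for the cuprates.

Several ingredients are known. Collisions between co-moving fermions give a mass-shell singularity in one dimension, and a logarithmic remnant of it on a curved FS [8]. Backscattering gives a linear spin drag in one dimension [9]. The axial copper orbital and the bilinear secular equation appear in Refs. [10], and a crossing involving an axial orbital has been observed below the Fermi level [11]. Our new results are Eqs. (9)–(12) and the construction (4). As in Ref. [7], we work to second order in a weak residual interaction, with the bands held fixed.

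We take two oxygen orbitals of energy $\Delta$ and $m$ orbitals of energies $\epsilon_j$ on each copper site. In a real gauge,

$$
H_{p_xp_y}=4t_{pp}\sin\tfrac{k_x}{2}\sin\tfrac{k_y}{2},\qquad H_{jp_x}=2t_j\sin\tfrac{k_x}{2},\qquad H_{jp_y}=\pm2t_j\sin\tfrac{k_y}{2}. \tag{1}
$$

The upper sign refers to orbitals of $d_{x^2-y^2}$ symmetry and the lower sign to axial ones. A single $d$ orbital with $t_1=t'_{pd}$ gives the mean field Hamiltonian of Ref. [7]. Define

$$
\alpha=\sum_j\frac{t_j^2}{\epsilon-\epsilon_j},\qquad \beta=t_{pp}+\sum_j\frac{\pm t_j^2}{\epsilon-\epsilon_j},\qquad a=\frac{\epsilon-\Delta}{4\alpha},\qquad \gamma=\frac{\beta}{\alpha}. \tag{2}
$$

With $x=\sin^2(k_x/2)$ and $y=\sin^2(k_y/2)$, eliminating the copper amplitudes gives

$$
(x-a)(y-a)=\gamma^2xy. \tag{3}
$$

Let $\epsilon_{cr}$ be a zero of $\beta$ below $\Delta$ and all the $\epsilon_j$, with $a(\epsilon_{cr})=a_0=\sin^2(k_c/2)$. At this energy the FS consists of the lines $k_x=\pm k_c$ and $k_y=\pm k_c$, and $n_{cr}=4(1-k_c/\pi)$. We assume $0<n_{cr}<2$, that is, $1/2<a_0<1$. This includes the example $n_{cr}\approx1.46$ of Ref. [7].

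The zero of $\beta$ can have order $m$. Choose any $t_{pp}\ne0$ and distinct levels $\epsilon_j>\epsilon_{cr}$, and set

$$
\beta=t_{pp}\,\frac{(\epsilon-\epsilon_{cr})^m}{\prod_j(\epsilon-\epsilon_j)}. \tag{4}
$$

The residues fix the $t_j$, and their signs fix the orbital symmetries. These signs alternate, so for $m\ge2$ there is always a $d$ orbital. The level $\Delta$ remains free to fix $n_{cr}$. For $m=2$ and $t_{pp}<0$, Eq. (4) is the usual four-band model, with an axial level above the $d$ level, $t_s>t_d$, and $\epsilon_s-\epsilon_d=(t_s-t_d)^2/|t_{pp}|$.

The residual interaction is $Un_{d\uparrow}n_{d\downarrow}$ on one $d$ orbital. We use $\epsilon_d-\epsilon_{cr}$ as the energy unit and write $e=\epsilon-\epsilon_{cr}$. The Fermi level lies at $e=\delta$, with $|\delta|\propto|n_0-n_{cr}|$. As usual, we retain only states in a small fixed window $|e|<e_0$, and take $T,|\delta|\ll e_0$.

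Near a vertical line, write $q=k_y$ and $k_x=\sigma K(e,q)$, where $\sigma=\operatorname{sgn}v_x$. Equation (3) gives $x=a+\gamma^2ay/[(1-\gamma^2)y-a]$. Away from $q=\pm k_c$, therefore,

$$
K=K_0(e)-\gamma^2(e)\,[h(q)+O(e)],\qquad h(q)=\frac{\tau y}{y-a_0},\qquad \tau=\tan\frac{k_c}{2}, \tag{5}
$$

with $K_0=-2\arcsin\sqrt a$ and a smooth remainder. At $e=0$ the speed $v=1/K_0'(0)$ is constant along the line. So is the $d$ weight $Z>0$, since the $p_y$ amplitude vanishes there. We define $g=UZ^2/2\pi v$. In the three-band model, with $r=1/(\Delta-\epsilon_{cr})>0$,

$$
\begin{gathered}
\gamma=e,\qquad a=a_0(1-e)(1-re),\qquad Z=\frac1{1+r},\qquad v=\frac1{\tau(1+r)},\\
K_0=-k_c+\frac ev-be^2+O(e^3),\qquad b=\frac\tau4\left[\tau^2(1+r)^2-(1-r)^2\right].
\end{gathered}\tag{6}
$$

To define the rates, put $\xi=(e-\delta)/T$ and $s=\sqrt{n_F(1-n_F)}=1/[2\cosh(\xi/2)]$. Let $\langle\cdots\rangle$ be the average over states with weight $s^2d^2k/\mathcal N$, where $\mathcal N=\int s^2d^2k\simeq8\pi T/v$. Band sums are implied. For collisions $1+2\to3+4$, define

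$$
\langle\!\langle F\rangle\!\rangle=\frac{U^2}{(2\pi)^3\mathcal N}\int\prod_{i=1}^4\left(z_is_i\,d^2k_i\right)\delta(\mathbf k_1+\mathbf k_2-\mathbf k_3-\mathbf k_4)\,\delta(e_1+e_2-e_3-e_4)\,F. \tag{7}
$$

Here $z_i\le1$ is the $d$ weight of state $i$, and momentum is conserved modulo the reciprocal lattice. The golden-rule rate $\Gamma(\mathbf k)=2|\mathrm{Im}\,\Sigma(\mathbf k,\epsilon_{\mathbf k})|$ has the average $\bar\Gamma=\langle\!\langle1\rangle\!\rangle$.

Consider deviations $\delta n_\uparrow=s^2\psi=\pm\delta n_\downarrow$. The linearized collision operators for charge and spin have the quadratic forms

$$
\langle\psi L_c\psi\rangle=\tfrac14\langle\!\langle(\psi_1+\psi_2-\psi_3-\psi_4)^2\rangle\!\rangle,\qquad 
\langle\psi L_s\psi\rangle=\tfrac12\langle\!\langle(\psi_1-\psi_2)^2\rangle\!\rangle, \tag{8}
$$

where the second uses the symmetry of (7) under $3\leftrightarrow4$. Let $\theta$ be the direction of the velocity. The current-carrying harmonic $\phi=\cos\theta$ has $\langle\phi^2\rangle=1/2$, so its initial decay rates are $\Gamma_{c,s}=2\langle\phi L_{c,s}\phi\rangle$.

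We can now state the results. The letters $c,C$ denote positive constants independent of $T$, $\delta$ and $U$, and $\asymp$ means that the ratio of the two sides lies between two such constants. The constants are locally uniform in the band parameters, so these parameters may drift with filling.

In the three-band model, for all sufficiently small $T$ and $\delta$,

$$
\bar\Gamma\asymp U^2\,\frac{T^2}{T^2+\delta^2}\,\ln\!\left(2+\frac{|\delta|}{T}\right). \tag{9}
$$

The lower bound also holds for each individual state with $|\xi|\le1$ at a fixed distance from the conic points. This includes the mid-segment state considered in Ref. [7]. Hence $\Gamma/(U^2T)$ diverges throughout the regime $\delta^2\ll T\ll1$, where it had been expected to be constant.

As $T\to0$ with $\eta=\delta/T$ bounded, we have more precisely

$$
\begin{gathered}
\bar\Gamma=\frac{2\pi g^2}{v}\,[\Phi(\eta)+o(1)],\qquad 0<\Phi(\eta)<\infty,\\
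\Phi(\eta)=\int d^3\xi\int\frac{d^3q}{(2\pi)^3}\;s_1s_2s_3s_4\;\delta\Big(\sum_i\pm(\eta+\xi_i)^2\,[b+h(q_i)]\Big).
\end{gathered}\tag{10}
$$

The signs are $(+,+,-,-)$, with $\xi_4=\xi_1+\xi_2-\xi_3$ and $q_4=q_1+q_2-q_3$. The $\xi_i$ run over the real line and the $q_i$ over $[-\pi,\pi]$.

For any $m$, as $T,\delta\to0$ with $\chi=v\gamma^2(\delta)/T$ bounded,

$$
\Gamma_s=4\pi g^2T\,[\Psi(\chi)+o(1)],\qquad 
\Psi(\chi)=\int\frac{d^3q}{(2\pi)^3}\left[\frac{\chi D/4}{\sinh(\chi D/4)}\right]^2, \tag{11}
$$

where $D=h(q_1)-h(q_2)-h(q_3)+h(q_4)$. The function $\Psi$ decreases from $\Psi(0)=1$ to zero. The crossover scale is thus $T^*=v\gamma^2(\delta)$. It varies as $(n_0-n_{cr})^2$ in the three-band model and as $(n_0-n_{cr})^{2m}$ in the models (4). When $\chi\to0$, the normalized Boltzmann autocorrelation function of the spin current tends to a single exponential with rate $\Gamma_0=4\pi g^2T$.

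Finally, for any $m$ and all sufficiently small $T$ and $\delta$, the charge rate and the Boltzmann resistivity obey

$$
\Gamma_c\asymp U^2T^2,\qquad \rho\le CU^2T^2. \tag{12}
$$

We derive these results in reverse order, beginning with some kinematics. Put $X=1/x$, $Y=1/y$, $A=1/a$, $P=X-A$, $Q=Y-A$ and $G=\gamma A$. Equation (3) becomes $PQ=G^2$, whence

$$
\mathbf v=\frac{(QX',\,PY')}{(P+Q)A'+2GG'}. \tag{13}
$$

A prime denotes differentiation of each function with respect to its own argument, and $X'^2=X^2(X-1)$. At $e=0$,

$$
\frac{A'}{A}=\frac1{\Delta-\epsilon_{cr}}+\frac{\alpha'}{\alpha}>\left|\frac{\beta'}{\alpha}\right|=\frac{|G'|}{A}.
$$

Since $|P+Q|\ge2|G|$, the denominator in (13) has the sign and the order of magnitude of $P+Q$. In particular, $\operatorname{sgn}v_x=-\operatorname{sgn}k_x$.

If $|P|\le|Q|$, then $|P|\le|G|$ is small, so $|X'|\asymp1$ and $|v_x|\asymp1$. Exchanging the axes shows that $|\mathbf v|\ge c$ everywhere in the window, and smoothness of $H$ gives $|\mathbf v|\le C$. If $|P|\ge|Q|$, then $|v_x|\le C(1+|P|)^{3/2}G^2/P^2$.

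Call a state *vertical* if $|\cos\theta|\ge1/3$ and *horizontal* if $|\sin\theta|\ge1/3$. The last inequality shows that vertical states have $P=O(G)$, so $k_x=-\sigma k_c+O(e)$. They lie on the graphs $k_x=\sigma K(e,q)$, with $K_e=1/|v_x|\asymp1$ and $|K_q|\le3$, even near the conic points. It follows that constant-energy curves have bounded length.

Neither $2k_c$ nor $4k_c$ is a multiple of $2\pi$. A collision of four vertical states must therefore satisfy $\sigma_1+\sigma_2=\sigma_3+\sigma_4$. We call it *parallel* if all four signs agree. Otherwise it is *antiparallel*, with $\sigma_1=-\sigma_2$ and $\sigma_3=-\sigma_4$. Horizontal collisions are classified in the same way.

We also use a standard algebraic fact. The number of isolated solutions of a system of real polynomial equations and inequalities is bounded in terms of the numbers of variables and polynomials and their degrees [12]. All equations whose solutions we count are polynomial in the energies and in the sines and cosines of the momenta. Each therefore has at most $C$ non-degenerate solutions.

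The basic estimate is that, for any two participants in a collision,

$$
\langle\!\langle\,|\sin(\theta_i-\theta_j)|\,\rangle\!\rangle\le CU^2T^2. \tag{14}
$$

Its proof uses a device familiar from Fourier restriction theory [13]. Write $d^2k=de\,dl/|\mathbf v|$, and fix all energies and the other two momenta. The map $(l_i,l_j)\mapsto\mathbf k_i\pm\mathbf k_j$ has Jacobian $|\sin(\theta_i-\theta_j)|$. The integral over $l_i,l_j$ thus counts transverse intersections of two curves, and is bounded. The other two curves have bounded length, the energy integrals give $CT^3$, and $\mathcal N\asymp T$. This proves (14).

A collision that is neither entirely vertical nor entirely horizontal contains a pair with $|\sin(\theta_i-\theta_j)|\ge7/9$. Such collisions contribute $O(U^2T^2)$ to each of our rates.

To obtain (12), we claim that every collision satisfies

$$
(\phi_1+\phi_2-\phi_3-\phi_4)^2\le CS,\qquad S=\max_{i,j}|\sin(\theta_i-\theta_j)|.
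$$

This is trivial for $S\ge1/10$. For smaller $S$, the four states are all vertical or all horizontal, and $\phi_i=\sigma_i\sigma_1\phi_1+O(S)$. The leading terms cancel because $\sigma_1+\sigma_2=\sigma_3+\sigma_4$. Equation (14) now gives $\Gamma_c\le CU^2T^2$.

For unit charge, the variational principle for the Boltzmann equation [14] reads

$$
\frac1\rho=\frac{2\mathcal N}{(2\pi)^2T}\,\sup_\psi\frac{\langle v_x\psi\rangle^2}{\langle\psi L_c\psi\rangle}.
$$

Taking $\psi=\phi$ gives $\rho\le C\Gamma_c$.

For the lower bound on $\Gamma_c$, take $\mathbf k_1$ near $(-k_c,0)$ and $\mathbf k_3$ near $(k_c,0)$. Place states 2 and 4 on one horizontal line, away from the conic points, with $k_{4x}\approx k_{2x}-2k_c$. The curves carrying 3 and 4 are transverse. Momentum conservation can therefore be solved for all $|\xi_i|\le1$ and for $l_1,l_2$ in fixed intervals. These collisions have $\phi_1+\phi_2-\phi_3-\phi_4\approx2$ and contribute at least $cU^2T^2$.

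We turn next to the spin rate $\Gamma_s=\langle\!\langle(\phi_1-\phi_2)^2\rangle\!\rangle$. Vertical collisions with given signs contribute to (7) the amount

$$
\frac{U^2T^3}{\mathcal N}\int d^3\xi\,\frac{d^3q}{(2\pi)^3}\prod_i(z_is_iK_{e,i})\,\delta(f)\,F,\qquad 
f=\sigma_1K_1+\sigma_2K_2-\sigma_3K_3-\sigma_4K_4. \tag{15}
$$

The factor $U^2T^3\mathcal N^{-1}\prod_i z_iK_{e,i}$ is at most $CU^2T^2$. Away from the conic points it is asymptotic to $\pi g^2T^2/2v$.

Parallel collisions have $(\phi_1-\phi_2)^2\le C|\sin(\theta_1-\theta_2)|$, so they contribute only $O(U^2T^2)$. For the antiparallel signs $(+,-,+,-)$,

$$
|\partial f/\partial\xi_3|=T(K_{e,3}+K_{e,4})\ge cT.
$$

The $\xi_3$ integral of $\delta(f)\prod_i s_i$ is therefore at most $Cs_1s_2/T$, and dominated convergence applies to the remaining variables. For fixed $q_i\ne\pm k_c$, Eq. (5) gives

$$
f=\frac Tv\,[\,2(\xi_1-\xi_3)-\chi D+o(1)\,].
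$$

The delta function yields a factor $v/2T$ and sets $\xi_1-\xi_3=\xi_4-\xi_2=\chi D/2$. The two remaining energy integrals follow from

$$
\int s(\xi)\,s(\xi-\omega)\,d\xi=\frac{\omega/2}{\sinh(\omega/2)}.
$$

There are four antiparallel sign patterns, which contribute equally and have $(\phi_1-\phi_2)^2\to4$. Their sum is $16(\pi g^2T^2/2v)(v/2T)\Psi=4\pi g^2T\Psi$. Horizontal antiparallel collisions obey the same domination but have $\phi_i\to0$, so they contribute $o(U^2T)$. This proves (11).

To show that the decay is exponential when $\chi\to0$, let $I_\pm$ be the indicator of vertical states with $\sigma=\pm$, $|\xi|\le n$, and $q$ at least $\lambda$ away from $\pm k_c$. In (8), keep only collisions whose incoming states belong to these two opposite sets and whose $q_3,q_4$ are similarly restricted. The integration just performed is then uniform, and gives

$$
\begin{aligned}
\langle\psi L_s\psi\rangle&\ge2\Gamma_0(1-\varepsilon)\,\big\langle I_+(1)I_-(2)(\psi_1-\psi_2)^2\big\rangle_{1,2}\\
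&\ge2\Gamma_0(1-\varepsilon)\,\langle(I_+-I_-)\psi\rangle^2 .
\end{aligned}\tag{16}
$$

Here $\varepsilon=O(\lambda)+o(1)$, states 1 and 2 are averaged independently, and the second step is the Cauchy–Schwarz inequality.

For large $n$ and small $\lambda$, the function $I_+-I_-$ approximates $\phi$ in mean square. Inverting the operator inequality (16) gives, for every $\omega>0$,

$$
\limsup\;2\langle\phi\,(\omega+L_s/\Gamma_0)^{-1}\phi\rangle\le\frac1{\omega+1}.
$$

Jensen's inequality bounds the same quantity below by $1/(\omega+\Gamma_s/\Gamma_0)$, which tends to $1/(\omega+1)$. The spectral weight of $\phi$ therefore concentrates at $L_s=\Gamma_0$. Since $v_x-v\phi\to0$ in mean square, the same holds for the spin current.

The quasi-particle rate requires more work, because in a parallel collision the terms of $f$ linear in energy cancel. From now on we consider the three-band model. We first show that all vertical states satisfy

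$$
|K_{qq}|\ge ce^2,\qquad |K_{ee}K_{qq}-K_{eq}^2|\ge ce^2. \tag{17}
$$

For $e\ne0$, put $\zeta=P/G$ and parametrize the tangent plane of $PQ=G^2$ by

$$
dP=\zeta(G'de+d\vartheta),\qquad dQ=(G'de-d\vartheta)/\zeta .
$$

Let $u_X=X''/X'^2=(3X-2)/[2X(X-1)]$, and define $u_Y$ likewise. On this plane, the Hessian of $PQ-G^2$ with respect to $(k_x,k_y,e)$ is the quadratic form

$$
B=-2\,d\vartheta^2+Qu_X(dP+A'de)^2+Pu_Y(dQ+A'de)^2-[(P+Q)A''+2GG'']\,de^2 .
$$

Its $d\vartheta^2$ coefficient is $B_{\vartheta\vartheta}=-2+Pu_X+Qu_Y$, and its determinant is

$$
\begin{aligned}
\mathcal D={}&-2u_X(PG'^2+2GG'A'+QA'^2)-2u_Y(QG'^2+2GG'A'+PA'^2)\\
&+u_Xu_Y[2GG'+(P+Q)A']^2+(2-Pu_X-Qu_Y)[(P+Q)A''+2GG''].
\end{aligned}\tag{18}
$$

Implicit differentiation gives $d^2k_x=-B/(QX')$, and $\partial\vartheta/\partial q=-\zeta Y'$ at fixed $e$. Since $|X'|\asymp1$ and $|G|\asymp|e|$,

$$
|K_{qq}|\asymp\frac{e^2Y'^2|B_{\vartheta\vartheta}|}{|Q|^3},\qquad 
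|K_{ee}K_{qq}-K_{eq}^2|\asymp\frac{e^2Y'^2|\mathcal D|}{Q^4}.
$$

As $|Q|\le CY$, it suffices to prove $Y'^2|B_{\vartheta\vartheta}|\ge cY^3$ and $Y'^2|\mathcal D|\ge cY^3|Q|$.

The first inequality follows from $P=O(G)$ and

$$
Y'^2(2-Qu_Y)=\tfrac12Y\,[Y^2+(3A-2)Y-2A]\asymp Y^3 .
$$

Indeed, the bracket equals $A-1>0$ at $Y=1$ and increases with $Y$.

For the second, put $A_0=1/a_0$. At $e=0$, Eq. (6) gives

$$
A'=A_0(1+r),\quad A''=2A_0(1+r+r^2),\quad G'=A_0,\quad G''=2A_0(1+r).
$$

The limiting value of $A_0u_X$ is $\nu=(3A_0-2)/[2(A_0-1)]$. It exceeds 2 precisely when $n_{cr}<2$. Collecting terms in (18),

$$
Y'^2\mathcal D=-QY'^2\left\{(2-Qu_Y)(u_XA'^2-A'')+2u_YG'^2\right\}+O(GY^3).
$$

Both terms in braces are positive, because $u_XA'^2-A''\to A_0[\nu(1+r)^2-2(1+r+r^2)]>0$. This settles the case $|Q|\ge C_1|G|$ for a sufficiently large $C_1$.

If $|Q|<C_1|G|$, we linearize (18) about the conic point:

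$$
\mathcal D=-2A_0\,[\,b_1(P+Q)+2b_2G\,]+O(G^2),
$$

where $b_1=\nu[1+(1+r)^2]-2(1+r+r^2)$ and $b_2=2(1+r)(\nu-1)>0$. We have $b_1-b_2=(\nu-2)r^2>0$ and $|P+Q|\ge2|G|$. Hence $|\mathcal D|\ge c|Q|$, which completes the proof of (17).

We now bound (15) with $F=1$. Put $\mathbf p=(\xi,q)$ and

$$
\mathbf w=\sigma\nabla_{\mathbf p}K=\sigma(TK_e,K_q),\qquad W=\max_{i,j}|\mathbf w_i-\mathbf w_j|.
$$

Restrict all $|\xi_i|$ to be at most $n$, with $n\ge1$. Let $M(R)$ be the measure of pairs $(\mathbf p_i,\mathbf p_j)$ with $|\mathbf w_i-\mathbf w_j|\le R$, maximized over their signs.

Suppose $R/2<W\le R$ and the maximum is attained by the pair $(k,l)$. With the other pair fixed, $\nabla_{\mathbf p_k}f=\pm(\mathbf w_k-\mathbf w_l)$. Integrate $\delta(f)$ over the component of $\mathbf p_k$ with the larger derivative. The remaining component has range at most $Cn$, and the fixed pair lies in a set of measure at most $M(R)$. Thus

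$$
\int_{R/2<W\le R}d^3\xi\,d^3q\;\delta(f)\le\frac{Cn\,M(R)}{R}. \tag{19}
$$

By (17), the Jacobian of $\mathbf p\mapsto\mathbf w$ is at least $cT^2e^2$. Order a pair so that $|e_i|\le|e_j|$, and suppose $\ell T<|e_j|\le2\ell T$. Then $\mathbf p_i$ ranges over an area at most $C\ell$. For each $\mathbf p_i$, the allowed $\mathbf p_j$ occupy an area at most $C\min\{\ell,\,R^2/(T^4\ell^2)\}$. Summing over all $\ell$ that are integer powers of two gives

$$
M(R)\le C\min\{n^2,\ (R/T^2)^{4/3}\}. \tag{20}
$$

If $|\delta|\ge2nT$, every $|e_i|$ is at least $|\delta|/2$. The two inequalities (17) then give

$$
M(R)\le Cn^2\min\left\{1,\ \frac R{\delta^2},\ \frac{R^2}{T^2\delta^2}\right\}. \tag{21}
$$

Now sum (19) over dyadic $R$. Equation (20) yields $Cn^3/T^2$. Equation (21) yields $Cn^3\delta^{-2}\ln(2+|\delta|/T)$, the logarithm coming from $T^2<R<\delta^2$. Using the former when $|\delta|<2nT$ and the latter otherwise, we find

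$$
\int_{|\xi_i|\le n}d^3\xi\,d^3q\;\delta(f)\le Cn^5\,\frac{\ln(2+|\delta|/T)}{T^2+\delta^2}.
$$

On the shell $n-1<\max|\xi_i|\le n$, the thermal factor is at most $C\exp(-n/2)$. The sum over $n$ converges, which proves the upper bound in (9).

For the lower bound, fix state 1 with $|\xi_1|\le1$ and $q_1$ away from $\pm k_c$. Keep only parallel collisions with bounded $\xi_i$ and with all $q_i$ away from $\pm k_c$. Taking $\sigma=+$, we have

$$
\Gamma(\mathbf k_1)\ge cU^2T^2\int d\xi_2\,d\xi_3\,dq_3\,dq_4\;\delta(f).
$$

Suppose first that $|\delta|/T$ is large. Write $q_3=q_1+q'$ and $q_4=q_1+q''$, with $|q'|,|q''|\le c$. Equations (5) and (17) give

$$
f=\kappa\,q'q''+O(T|\delta|),
$$

where $\kappa$ is an average of $K_{qq}(\delta,q)$, so that $|\kappa|\asymp\delta^2$. The remainder obeys the same bound after differentiation in $q''$. For $CT/|\delta|\le q'\le c$, the function $f$ changes sign as $q''$ varies, and $|\partial f/\partial q''|\le C\delta^2q'$. Integrating over $q''$ and then $q'$ gives at least $c\,\delta^{-2}\ln(|\delta|/T)$, as required.

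If instead $\eta=\delta/T$ is bounded, Eqs. (5) and (6) show that $-f/T^2$ converges, with its derivatives, to the argument $f_0$ of the delta function in (10). This function vanishes at $\mathbf p_3=\mathbf p_1$, $\mathbf p_4=\mathbf p_2$. At that point

$$
\partial f_0/\partial q_3=(\eta+\xi_2)^2h'(q_2)-(\eta+\xi_1)^2h'(q_1),
$$

which is non-zero for a suitable $\mathbf p_2$. The implicit function theorem gives a regular piece of the surface $f_0=0$, which persists at small $T$. By compactness in $\eta$ and $\mathbf p_1$, we obtain $\Gamma(\mathbf k_1)\ge cU^2$. This completes (9) and shows that $\Phi>0$.

It remains to justify the limit (10). Non-parallel collisions contribute $O(U^2T)$. From the parallel ones we remove four regions in turn, each contributing arbitrarily little to $\bar\Gamma/U^2$, uniformly for small $T$.

(i) The region $\max|\xi_i|>n$ contributes an exponentially small amount.

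(ii) By (19) and (20), the regions $W<T^2/\Lambda$ and $W>\Lambda T^2$ contribute $O(n^3\Lambda^{-1/3})$.

(iii) Suppose a member of the pair held fixed in (19) has $q$ within $\lambda$ of $\pm k_c$. Then $M$ may be replaced by $Cn^2\lambda$, and the contribution is $O(n^3\Lambda\lambda)$. Once this region is removed, all four states have $|K_q|\le\Lambda'T^2$, with $\Lambda'\ge1$ independent of $T$.

(iv) Suppose one of the other two states has $q$ within $\lambda'$ of $\pm k_c$. For small $T$, Eq. (13) gives $|K_q|=G^2|Y'|/(Q^2|X'|)\ge ce^2/\lambda'^2$. Both components of its $\mathbf p$ are then confined to intervals of length $O(\lambda'\sqrt{\Lambda'})$. Whichever component is used for the delta function, the other supplies a factor that vanishes with $\lambda'$.

On the remaining compact set, $-f/T^2\to f_0$ smoothly and the gradient is bounded away from zero. With continuous cutoffs, the integrals (15) therefore converge. As the cutoffs are removed, the limiting integrals increase to $\Phi$, which is finite by (9). Each of the four Fermi lines contributes $\pi g^2\Phi/2v$, and (10) follows.

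We end with the limits of these results. They concern the coefficient of $U^2$, so the weak-coupling limit is taken before $T\to0$. At fixed $U$, the constant rate (10) signals that perturbation theory fails at low temperature. Forward scattering must then be resummed [8], and the instabilities of a flat FS may intervene [15]; we have not treated that regime. The exponent $2m$ requires $m-1$ relations among the renormalized band parameters, and we have not solved the mean field equations for $m\ge2$. Finally, Eq. (11) describes the relaxation of almost all of the spin current. The dc spin conductivity may also receive a contribution from the few long-lived states near the conic points. The resistivity bound (12) already includes those states.

---

[1] C. Hodges, H. Smith, and J. W. Wilkins, Phys. Rev. B **4**, 302 (1971).

[2] H. Song, H. Ma, C. Kallin, and S.-S. Lee, arXiv:2310.07539.

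[3] A. Virosztek and J. Ruvalds, Phys. Rev. B **42**, 4064 (1990).

[4] S. Gopalan, O. Gunnarsson, and O. K. Andersen, Phys. Rev. B **46**, 11798 (1992).

[5] H. Isobe and L. Fu, Phys. Rev. Research **1**, 033206 (2019).

[6] R. Hlubina and T. M. Rice, Phys. Rev. B **51**, 9253 (1995); H. K. Pal, V. I. Yudson, and D. L. Maslov, arXiv:1204.3591; J. M. Buhmann, arXiv:1309.1470.

[7] D. I. Golosov, A. E. Ruckenstein, and M. L. Horbach, arXiv:cond-mat/9709099.

[8] W. Metzner, C. Castellani, and C. Di Castro, arXiv:cond-mat/9701012; A. V. Chubukov, D. L. Maslov, S. Gangadharaiah, and L. I. Glazman, arXiv:cond-mat/0412283.

[9] K. Flensberg, T. S. Jensen, and N. A. Mortensen, Phys. Rev. B **64**, 245308 (2001); M. Polini and G. Vignale, arXiv:cond-mat/0702466.

[10] O. K. Andersen, A. I. Liechtenstein, O. Jepsen, and F. Paulsen, J. Phys. Chem. Solids **56**, 1573 (1995); T. Mishonov and E. Penev, arXiv:cond-mat/0001049.

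[11] M. Horio *et al.*, arXiv:1802.01376.

[12] J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry* (Springer, Berlin, 1998).

[13] A. Zygmund, Studia Math. **50**, 189 (1974).

[14] J. M. Ziman, *Electrons and Phonons* (Clarendon, Oxford, 1960), Ch. 7.

[15] A. T. Zheleznyak, V. M. Yakovenko, and I. E. Dzyaloshinskii, Phys. Rev. B **55**, 3200 (1997).
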